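\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newcommand{\opt}{\textsc{Opt}}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\lazy}{\textsc{Lazy}}
\newcommand{\tree}{\textsc{TreeLazy}}
\newcommand{\home}{\textsc{HomeLazy}}
\newcommand{\walk}{\textsc{Walk}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Improved Bounds for Online TSP\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Improved Bounds for Online TSP in Polynomial Time}
\institute{}
\maketitle

\begin{abstract}
We study the online traveling salesperson problem with release times in general metric spaces, for deterministic algorithms that run in polynomial time.
For the open variant, we give an algorithm with competitive ratio~$5/2$, where the best published bound was~$3$.
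For the closed variant, we turn every $\rho$-approximation for metric TSP into a $(1+\rho)$-competitive algorithm, which lowers the bound from~$2.651$ to just below~$5/2$.
We also prove that the ratio~$2$, which is optimal for the closed variant when running time is ignored, cannot be attained in polynomial time unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

In the online traveling salesperson problem (TSP), a server starts at time~$0$ in the origin~$O$ of a metric space $(M,d)$ and moves with speed at most one.
A request $(x;t)$ becomes known at its release time $t\geq0$ and is served when the server visits $x\in M$ at time~$t$ or later.
The server is never told whether more requests will follow.
We make the usual assumption that any two points of~$M$ are joined by a shortest path, on which the server may stop or turn around anywhere.

In the \emph{open} variant, the completion time is the moment at which the last request is served.
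In the \emph{closed} variant, it is the moment at which the server is back in~$O$ with all requests served.
We write $\alg(\sigma)$ for the completion time of a deterministic online algorithm on a request sequence~$\sigma$, and $\opt(\sigma)$ for the least completion time of any schedule that respects the release times.
The algorithm is \emph{$c$-competitive} if $\alg(\sigma)\leq c\cdot\opt(\sigma)$ for all~$\sigma$, and its \emph{competitive ratio} is the infimum of all such~$c$.

The algorithms with the best known ratios solve an NP-hard problem whenever they plan a route.
We ask what can be achieved without doing so.
We call an online algorithm \emph{polynomial} if, at every release time, it computes the list of moves and waiting periods to be followed until the next release in time polynomial in the size of the input seen so far.\footnote{Computation does not advance the clock of the schedule. For concreteness, $M$ is given as a graph whose edges are line segments of rational length, and release times are rational. Our algorithms use only distances and shortest paths, so they apply to any space in which these can be computed.}
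The best published ratios of polynomial algorithms, $3$~for the open variant~\cite{AFLST} and $2.651$ for the closed variant~\cite{AKR}, are a quarter of a century old.
To our knowledge, it was also unknown whether polynomial time causes any loss in the competitive ratio at all.

\paragraph*{\textbf{Our results.}}

We improve both bounds and show that a loss is unavoidable.
Our main algorithm, $\tree$, is for the open variant.

\begin{theorem}\label{thm:open}
$\tree$ is polynomial and has competitive ratio $5/2$ for open online TSP on general metric spaces.
\end{theorem}

Our second algorithm, $\home$, is simpler and uses an offline approximation algorithm as a black box.

\begin{theorem}\label{thm:closed}
Given a polynomial-time $\rho$-approximation for metric TSP with rational $\rho\geq1$, the algorithm $\home(\rho)$ is polynomial and $(1+\rho)$-competitive for closed online TSP on general metric spaces.
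\end{theorem}

With unbounded running time, the best possible ratio for the closed variant is exactly~$2$~\cite{AFLST}.
We show that coming close to it is as hard as approximating TSP well.

\begin{theorem}\label{thm:lower}
Let $\gamma\in(0,1/2]$ be rational.
If closed online TSP has a polynomial $(2+\gamma^2/15)$-competitive algorithm, then metric TSP has a polynomial-time $(1+\gamma+\epsilon)$-approximation for every $\epsilon>0$.
\end{theorem}

\begin{corollary}\label{cor:main}
Closed online TSP has a polynomial $(5/2-10^{-36})$-competitive algorithm.
Unless $\mathrm{P}=\mathrm{NP}$, it has no polynomial $(2+4\cdot10^{-6})$-competitive algorithm.
\end{corollary}

Table~\ref{tab:bounds} compares these bounds with earlier ones.
We do not determine the best possible polynomial ratio for either variant.
The value $5/2$ is, however, also the guarantee of the standard \emph{offline} algorithm, which knows all requests in advance and follows a $3/2$-approximate route, waiting where necessary~\cite[Lemma~13]{BLMMSS}.

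Both algorithms build on the idea behind the algorithm $\lazy$ of Balig\'acs, Disser, Mosis and Weckbecker~\cite{BDMW} for open online dial-a-ride.
$\lazy$ waits, possibly away from the origin, until the clock reaches a multiple of the current offline optimum.
As a consequence, every request that appears after it sets off lies in a short final part of the optimal schedule.
It also abandons its schedule whenever it can return to the origin in time.
We replace the optimum by a lower bound that can be computed efficiently.
In $\tree$, we additionally replace the origin by a much larger set of safe positions, namely all points that lie on a short spanning tree of the requests.
The server never leaves this set, so it can abandon its schedule at any moment.

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}cc@{\qquad}ccc}
\toprule
 & \multicolumn{2}{c@{\qquad}}{unbounded time} & \multicolumn{3}{c}{polynomial time}\\
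 & lower & upper & \ old upper\ & \ new upper\ & new lower\\
\midrule
open & $2.04$~\cite{Bjelde} & $2.41$~\cite{Lipmann,BS} & $3$~\cite{AFLST} & $\mathbf{2.5}$ & --\\
closed & $2$~\cite{AFLST} & $2$~\cite{AFLST} & $2.651$~\cite{AKR} & $\mathbf{<2.5}$ & $\mathbf{>2}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Deterministic competitive ratios for online TSP on general metric spaces. The new lower bound assumes $\mathrm{P}\neq\mathrm{NP}$.}
\label{tab:bounds}
\end{table}

\paragraph*{\textbf{Related work.}}

Online TSP was introduced by Ausiello et al.~\cite{AFLST}.
They gave exponential-time algorithms with ratios $5/2$ (open) and $2$ (closed), and polynomial algorithms with ratio~$3$ for both variants.
Ascheuer et al.~\cite{AKR} showed that their algorithm Smartstart, run with a $\rho$-approximation, has ratio at most $\rho+(1+\sqrt{1+8\rho})/4$ for closed online dial-a-ride, and hence for closed online TSP.
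This is $(7+\sqrt{13})/4\approx2.651$ for Christofides' algorithm~\cite{Christofides}, and it exceeds $1+\rho$ for every $\rho>1$.
Bernardini et al.~\cite{BLMMSS} use replanning and Smartstart as polynomial baselines in their work on predictions.
Bampis et al.~\cite{BEHX} obtained ratio $5/2$ in polynomial time for the easier problem in which the positions of all requests are known from the start.

Without a bound on the running time, the open variant has a $(1+\sqrt2)$-competitive algorithm~\cite{Lipmann,BS}.
Running it with $3/2$-approximate paths gives ratio $\sqrt2+3/2\approx2.914$ by the original argument.
We have not seen this stated, and Theorem~\ref{thm:open} improves on it as well.
Tight bounds on the line are due to Bjelde et al.~\cite{Bjelde}, and Balig\'acs, Disser and Thelen~\cite{BDT} recently improved the bounds on the half-line.
A tight analysis of $\lazy$, which computes optimal schedules, appears in~\cite{BDSW}.

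Several ingredients of our proofs come from earlier work.
Our routes follow Hoogeveen's version of Christofides' algorithm for paths with a free end~\cite{Hoogeveen}.
Deleting a tree edge when the parity correction restores connectivity is an idea used by M\"omke and Svensson~\cite{MS} and by Seb\H{o} and van Zuylen~\cite{SvZ}.
The waiting rule of $\home$ is that of Smartstart, and its test for interrupting a tour is close to that of the algorithm Plan-At-Home~\cite{AFLST}.
Releasing a request again just after it has been served is the device behind the lower bound of~$2$~\cite{AFLST,Lipmann}.

\section{Notation and definition of the algorithms}

Let $t^{(1)}<\dots<t^{(k)}$ be the distinct release times of the request sequence.
By $\opt(t)$ we denote the optimal completion time for the requests released up to time~$t$, in the variant under discussion.
Note that $\opt(t^{(i)})\geq t^{(i)}$.
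The set $V^{(i)}$ consists of the origin and all requests released up to time $t^{(i)}$, \emph{whether served or not}.
We regard its elements, and the position of the server, as distinct vertices even if they coincide in~$M$.

An edge $xy$ has length $d(x,y)$ and is traversed along a shortest path.
We write $|H|$ for the total length of a multigraph or walk~$H$, and $\odd(H)$ for the set of vertices of odd degree.
For a vertex set~$W$ of even size, a \emph{$W$-join} is an edge set~$J$ with $\odd(J)=W$.
In a connected graph with nonnegative lengths, a shortest $W$-join can be computed in polynomial time~\cite{EJ}.

Let $V$ be a finite set of vertices and let $p$ be a further vertex.
A \emph{$(V,p)$-tree} is a spanning tree on $V\cup\{p\}$ in which $p$ has degree at most two.
We define
\begin{align*}
\Phi(V,p)&:=\text{the length of a shortest $(V,p)$-tree},\\
w_V(e)&:=\text{the length of a shortest spanning tree on $V$ containing the edge $e$}.
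\end{align*}
The values $w_V(e)$ are obtained from minimum spanning tree computations.
So is a shortest $(V,p)$-tree, by trying all choices of the one or two neighbors of~$p$.

Routes are computed by the following procedure $\walk(G,F)$, where $G$ is a graph on $V\cup\{p\}$ and $F\subseteq G$ is a $(V,p)$-tree.
Consider every spanning tree~$H$ of~$G$ with at most one edge outside~$F$, and every $z\in V$.
Compute a shortest $(\odd(H)\sd\{p,z\})$-join~$J$ in~$G$.
The multigraph $H+J$ is connected and its odd vertices are exactly $p$ and~$z$, so it has an Euler trail from $p$ to~$z$.
The procedure returns the shortest of these trails.
It runs in polynomial time, and its output starts in~$p$, visits all of~$V$, and uses only edges of~$G$.

We can now define $\tree$ (cf.\ Algorithm~\ref{alg:tree}).
At every release time, it computes a walk~$S$ together with a \emph{budget}~$B$, which will turn out to be a lower bound on the optimum.
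The walk has length at most $3B/2$, and each of its edges lies in a tree of length at most~$B$.
The server stays where it is until time~$B$ and then follows~$S$.
It takes no shortcuts, since these could lead it away from all short trees.

\begin{algorithm}[ht]
\caption{$\tree$}\label{alg:tree}
\emph{at release time $t^{(i)}$:}\\
stop; \ $V\gets V^{(i)}$; \ $p^{(i)}\gets$ current position\\
$F\gets$ a shortest $(V,p^{(i)})$-tree\\
\ForEach{$b\in\{|F|\}\cup\{w_V(e): w_V(e)>|F|\}$}{
  $G_b\gets F\cup\{e: w_V(e)\leq b\}$\\
  $S_b\gets\walk(G_b,F)$; \ $B_b\gets\max\{b,\frac23|S_b|\}$
}
choose $b$ with minimum $B_b$; \ $S^{(i)}\gets S_b$; \ $B^{(i)}\gets B_b$\\
wait until time $\max\{t^{(i)},B^{(i)}\}$, then follow $S^{(i)}$ at unit speed
\end{algorithm}

The algorithm is polynomial because there are $O(|V|^2)$ values of~$b$.
The numbers involved stay short, since each release introduces at most one further factor~$3$ into the common denominator of the input.

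For the closed variant, we call a released request \emph{outstanding} until the server has completed a tour that was planned to contain it.
For a set~$R$ of requests, $S(R)$ is the tour through $R\cup\{O\}$ that the given $\rho$-approximation returns.
The algorithm $\home(\rho)$ is shown in Algorithm~\ref{alg:home}.
It computes only a constant number of tours per release time, so it is polynomial.

\begin{algorithm}[ht]
\caption{$\home(\rho)$}\label{alg:home}
\emph{while in $O$ between tours, with outstanding requests $R\neq\emptyset$:}\\
wait until the current time is at least $|S(R)|/\rho$, updating $R$ at every release\\
$s\gets$ current time; \ follow $S(R)$ at unit speed\\
\medskip
\emph{when a request $(x;t)$ is released during the tour started at time $s$:}\\
\If{$d(O,x)>t-s$}{interrupt the tour and return to $O$ on a shortest path}
\end{algorithm}

\section{Analysis of $\tree$}

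In this section, we prove the upper bound of Theorem~\ref{thm:open}.
The first lemma shows that starting in the middle of a tree edge costs nothing extra.
Note that the path~$Q$ in the statement does not have to pass anywhere near~$p$.

\begin{lemma}\label{lem:walk}
Let $F$ be a $(V,p)$-tree, let $Q$ be a Hamiltonian path on~$V$, and let $G$ contain $F$ and~$Q$.
Then $\walk(G,F)$ has length at most $|F|+|Q|/2$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the ends of~$Q$.
For every set $W\subseteq V$ of even size, the path~$Q$ contains exactly one $W$-join.
If $U\subseteq V$ has odd size, let $J_u$ and $J_v$ be the joins in~$Q$ for the sets $U\sd\{u\}$ and $U\sd\{v\}$.
Then $J_u\sd J_v$ is the $(\{u\}\sd\{v\})$-join in~$Q$, which is $Q$ itself.
Hence, $J_u$ and $J_v$ partition~$Q$, and
\begin{equation}\label{eq:partition}
|J_u|+|J_v|=|Q|.
\end{equation}

\emph{Case 1} ($p$ has degree one in~$F$):
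Let $U:=\odd(F)\setminus\{p\}$.
For both $z\in\{u,v\}$, the set $J_z$ is an $(\odd(F)\sd\{p,z\})$-join in~$G$.
By~\eqref{eq:partition}, one of the two choices gives, with $H=F$, a trail of length at most $|F|+|Q|/2$.

\emph{Case 2} ($p$ has degree two in~$F$):
Let $f=px$ be an edge of~$F$ and let $U:=\odd(F)\sd\{x\}$, which is a subset of~$V$ of odd size.
For both $z\in\{u,v\}$, we have
\begin{equation}\label{eq:parity}
\odd(F+f+J_z)=\odd(F-f+J_z)=\{p,z\}.
\end{equation}
Each of the two components of $F-f$ contains a neighbor of~$p$ in~$F$, and thus a vertex of~$V$.
Therefore, some edge~$e$ of~$Q$ connects the two components.
It belongs to $J_u$ or to~$J_v$, and by symmetry we may assume that $e\in J_v$.

By~\eqref{eq:parity}, the set $J_u+f$ is a feasible join for $H=F$ and $z=u$.
Likewise, $J_v-e$ is a feasible join for the spanning tree $H=F-f+e$ and $z=v$.
The procedure considers both pairs $(H,z)$, and obtains trails of length at most
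\[
|F|+|f|+|J_u| \qquad\text{and}\qquad |F|-|f|+|J_v|,
\]
respectively.
By~\eqref{eq:partition}, the average of these two values is $|F|+|Q|/2$.
\qed
\end{proof}

Next, we show that the server lies on a short tree wherever it is stopped.

\begin{lemma}\label{lem:stay}
Every point $q$ on the walk $S^{(i)}$ satisfies $\Phi(V^{(i)},q)\leq B^{(i)}$.
\end{lemma}

\begin{proof}
Let $V$, $F$ and $b$ be as chosen by the algorithm at time $t^{(i)}$, so that $|F|\leq b\leq B^{(i)}$.
The point~$q$ lies on an edge $e=xy$ of~$G_b$, i.e., we have $d(x,q)+d(q,y)=d(x,y)$.
Subdividing $e$ by~$q$ thus preserves the length of any tree that contains~$e$.

If $e\notin F$, then $e$ lies in a spanning tree on~$V$ of length at most~$b$.
Subdividing~$e$ turns this tree into a $(V,q)$-tree.

If $e\in F$, we subdivide $e$ in~$F$ and then remove the vertex $p^{(i)}$.
If it is a leaf, we delete it.
Otherwise, we replace its two edges by one edge between its two neighbors.
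The result is a $(V,q)$-tree, and its length is at most~$|F|$ by the triangle inequality.
\qed
\end{proof}

The following lemma is the reason for waiting.
If the server sets off no earlier than time~$B$, then all later requests can be attached to its tree at a cost of at most $\opt-B$.

\begin{lemma}\label{lem:attach}
Let $j<i$, and let $q\in M$ and $B\geq0$ satisfy
\[
\Phi(V^{(j)},q)\;\leq\; B\;\leq\;\min\{t^{(j+1)},\opt(t^{(j)})\}.
\]
Then $\Phi(V^{(i)},q)\leq\opt(t^{(i)})$.
\end{lemma}

\begin{proof}
Fix an optimal schedule for the requests released up to time $t^{(i)}$.
Let $X$ be the set of requests that it serves at time~$B$ or later.
The set~$X$ contains $V^{(i)}\setminus V^{(j)}$, because these requests are released no earlier than $t^{(j+1)}\geq B$.
It also contains a request of $V^{(j)}$.
Otherwise, all requests of $V^{(j)}$ would be served before time~$B$, contradicting $B\leq\opt(t^{(j)})$.

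Let $P$ be the path through~$X$ in the order of service.
The schedule visits its vertices between times $B$ and $\opt(t^{(i)})$, so $|P|\leq\opt(t^{(i)})-B$.
The union of~$P$ and a shortest $(V^{(j)},q)$-tree is a connected graph on $V^{(i)}\cup\{q\}$ in which $q$ has degree at most two.
Its length is at most $B+\opt(t^{(i)})-B$, and each of its spanning trees is a $(V^{(i)},q)$-tree.
\qed
\end{proof}

\begin{theorem}\label{thm:openupper}
$\tree$ is $5/2$-competitive for open online TSP on general metric spaces.
\end{theorem}

\begin{proof}
We show by induction on~$i$ that, for all $i\in\{1,\dots,k\}$,
\begin{enumerate}
\item[a)] $\Phi(V^{(i)},p^{(i)})\leq\opt(t^{(i)})$, and
\item[b)] $B^{(i)}\leq\opt(t^{(i)})$.
\end{enumerate}
This suffices.
By~b), the last walk starts at time $\max\{t^{(k)},B^{(k)}\}\leq\opt(t^{(k)})$.
It visits all requests and has length at most $\frac32B^{(k)}\leq\frac32\opt(t^{(k)})$.

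Fix $i$ and assume that b) holds for all smaller indices.
Let $Q$ be the Hamiltonian path on $V^{(i)}$ that starts in~$O$ and lists the requests in the order in which an optimal schedule for $V^{(i)}$ serves them.
Then
\begin{equation}\label{eq:Q}
|Q|\leq\opt(t^{(i)}).
\end{equation}

a) If there is no $j<i$ with $B^{(j)}<t^{(j+1)}$, then the server has not moved yet.
This includes the base case $i=1$.
Attaching $p^{(i)}$ to the vertex~$O$ of~$Q$ by an edge of length zero proves~a).

Otherwise, let $j<i$ be the largest index with $B^{(j)}<t^{(j+1)}$.
The server does not move between times $t^{(j+1)}$ and $t^{(i)}$, so $p^{(i)}$ is a point on~$S^{(j)}$.
Lemma~\ref{lem:stay} gives $\Phi(V^{(j)},p^{(i)})\leq B^{(j)}$, and the induction hypothesis gives $B^{(j)}\leq\opt(t^{(j)})$.
Now a) follows from Lemma~\ref{lem:attach} with $q=p^{(i)}$ and $B=B^{(j)}$.

b) Let $V=V^{(i)}$, let $F$ be the tree computed at time $t^{(i)}$, and let
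\[
b:=\max\bigl(\{|F|\}\cup\{w_V(e):e\in Q\}\bigr).
\]
This is one of the values that the algorithm tries, and $G_b$ contains~$Q$.
Since $Q$ is itself a spanning tree on~$V$, we have $w_V(e)\leq|Q|$ for all $e\in Q$.
Together with a) and~\eqref{eq:Q}, this yields $b\leq\opt(t^{(i)})$.
Moreover, Lemma~\ref{lem:walk}, a) and~\eqref{eq:Q} give
\[
|S_b|\;\leq\;|F|+\tfrac12|Q|\;\leq\;\tfrac32\opt(t^{(i)}).
\]
Hence, $B^{(i)}\leq B_b=\max\{b,\frac23|S_b|\}\leq\opt(t^{(i)})$.
\qed
\end{proof}

\section{Analysis of $\home$}

We turn to the closed variant and prove Theorem~\ref{thm:closed}.

\begin{proof}[of Theorem~\ref{thm:closed}]
Let $T:=\opt(t^{(k)})$.
The optimum has to return to the origin after serving a request, and it contains a tour through any set of requests.
For every request $(x;t)$ and every set~$R$ of requests, we therefore have
\begin{equation}\label{eq:closedbasic}
t+d(O,x)\leq T \qquad\text{and}\qquad |S(R)|\leq\rho T.
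\end{equation}
Let $S(R')$ be the last tour of the algorithm and let $s'$ be its starting time.
This tour is not interrupted, since another tour would follow.
The algorithm thus finishes by time $s'+|S(R')|$.
If $s'\leq T$, we are done by~\eqref{eq:closedbasic}, so assume that $s'>T$.

A tour starts at a release time, at the end of a waiting period, or at the moment the server gets back to the origin.
By~\eqref{eq:closedbasic}, the first two events occur no later than~$T$.
The same is true for a return after an interruption.
Indeed, if a request $(x;t)$ interrupts a tour started at time~$s$, then the server is within distance $t-s$ of the origin and gets back by time
\[
t+(t-s)<t+d(O,x)\leq T.
\]
Consequently, $s'$ is the end of an uninterrupted tour $S(R)$, started at some time~$s$.
The waiting rule ensures $|S(R)|\leq\rho s$, so that
\begin{equation}\label{eq:sprime}
s'\leq(1+\rho)s.
\end{equation}

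All requests of~$R'$ are released after time~$s$ and no later than $T<s'$, that is, during this tour.
In particular, $s\leq T$.
Let $(x;t)$ be the first request of~$R'$ that an optimal schedule serves.
It did not interrupt the tour, so $d(O,x)\leq t-s$.
Moving from $O$ to~$x$ and following the optimal schedule from there is a closed walk through $R'\cup\{O\}$ of length at most $d(O,x)+T-t\leq T-s$.
Hence, $|S(R')|\leq\rho(T-s)$, and \eqref{eq:sprime} gives
\[
s'+|S(R')|\;\leq\;(1+\rho)s+\rho(T-s)\;=\;\rho T+s\;\leq\;(1+\rho)T.
\]
This completes the proof.
\qed
\end{proof}

\begin{remark}
The bound $1+\rho$ extends to three cases of closed online dial-a-ride, where a request has to be carried from a pickup point to a destination and $\rho$ refers to the corresponding offline problem without release times.

With unbounded capacity, or with any capacity and preemption, we apply the interruption test to the pickup point.
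In the first case, the server returns with its load on board and skips superfluous actions on its next tour.
In the second case, it retraces its steps and puts every undelivered request back.
The return takes time at most $t-s$ in both cases, so the proof is unchanged.

With capacity one and no preemption, we never interrupt.
Instead, we compute a shortest connected graph on~$O$ and the endpoints of the outstanding requests that contains every ride as an edge.
Traversing each of its edges once in each direction serves all rides, and we let $S(R)$ be the shorter of this tour and the $\rho$-approximate one.
If $s'>T$, the part of the optimal schedule after time~$s$ yields such a graph for~$R'$ of length at most $T-s$.
The completion time is then at most $(1+\rho)s+2(T-s)\leq(1+\rho)T$.
With $\rho=9/5$~\cite{FHK}, this gives ratio $2.8$, compared with $3.03$ for Smartstart.
\end{remark}

\section{Lower bounds}

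We first observe that the analysis of $\tree$ is tight, which completes the proof of Theorem~\ref{thm:open}.

\begin{proposition}
The competitive ratio of $\tree$ is at least $5/2$, even on the real line.
\end{proposition}

\begin{proof}
Let $O=0$ and $\epsilon>0$, and release the requests $(1;0)$ and $(2+\epsilon;2)$.
The optimum is $2+\epsilon$.
We have $B^{(1)}=|S^{(1)}|=1$, so the server is in position~$1$ at time~$2$.
Every tree through $0$ and $2+\epsilon$ has length at least $2+\epsilon$.
With statement~b) in the proof of Theorem~\ref{thm:openupper}, we get $B^{(2)}=2+\epsilon$ and $|S^{(2)}|\leq3+\frac32\epsilon$.
A walk from~$1$ that visits $2+\epsilon$ before~$0$ has length at least $3+2\epsilon$, so $S^{(2)}$ visits~$0$ first.
The second request is thus served no earlier than time $(2+\epsilon)+1+(2+\epsilon)$, and the ratio tends to~$5/2$ as $\epsilon\to0$.
\qed
\end{proof}

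The rest of the section concerns arbitrary polynomial algorithms for the closed variant.
We attach many copies of a TSP instance to the origin by long edges, and release the requests of a copy again after the server has been there.
If we did so after every visit, then a series of brief visits would create more work than the optimum can handle in the same time.
We therefore let a small number of brief visits pass.

\begin{proof}[of Theorem~\ref{thm:lower}]
Let $\alg$ be a polynomial $(2+\gamma^2/15)$-competitive algorithm, and let $I$ be a metric TSP instance with optimal tour length $\lambda^*>0$.
We describe a polynomial-time procedure that takes a guess $\lambda>0$ and returns a tour of~$I$, whose length is at most $(1+\gamma)\lambda$ if $\lambda\geq\lambda^*$.
This suffices.
The length~$\mu$ of a minimum spanning tree satisfies $\mu\leq\lambda^*\leq2\mu$, so one of constantly many guesses $(1+\epsilon/2)^i\mu$ lies in $[\lambda^*,(1+\epsilon/2)\lambda^*]$.
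We scale~$I$ so that $\lambda=1$, and set
\[
a:=6/\gamma\geq12,\qquad Z:=a+1,\qquad T_0:=NZ,
\]
where $N$ is a large integer that depends only on~$\gamma$ and is fixed at the end of the proof.

\smallskip
\emph{The space.}
Take $N$ copies of the complete graph on~$I$.
In each copy, choose a vertex as its root and join it to~$O$ by an edge of length~$a/2$.
A copy together with this edge, but without~$O$, is a \emph{branch}.
A \emph{trip} to a copy is a maximal time interval that the server spends in its branch and during which it visits the root.
A trip of duration~$D$ satisfies $D\geq a$, and the server spends time at most $D-a$ of it inside the copy.
We call the trip \emph{short} if $D<Z$.

\smallskip
\emph{The requests.}
To \emph{fill} a copy means to release a request at each of its vertices.
At time~$0$, we fill all copies and declare them unmarked.
We also maintain a number~$q$, initially equal to~$a$, that will bound the time the optimum needs for the refilled copies.
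Whenever a trip of $\alg$ ends at a time $t\leq T_0$, we take one of two steps.
\begin{itemize}
\item If the trip is short, its copy is unmarked, and $q\geq t+a$, we \emph{mark} the copy and release nothing.
\item Otherwise, we fill the copy, declare it unmarked, and set $q\gets\max\{q,t\}+Z$.
\end{itemize}
There are at most $T_0/a$ steps, which is a constant.
Hence, the whole run of $\alg$ can be simulated in polynomial time.

For each copy, consider the pieces of the server's route inside it after it was last filled.
Each piece begins and ends in the root, and together they visit all vertices.
Concatenating and shortcutting them gives a tour of~$I$.
The procedure returns the shortest of these $N$ tours.
Suppose for a contradiction that $\lambda^*\leq1$ and that all $N$ tours are longer than $1+\gamma$.

\smallskip
\emph{The number of markings.}
Let $K$ be the number of marking steps.
Let $h$ denote the value of $q-t$ immediately after a step at time~$t$, with $h=a$ at time~$0$.
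Both kinds of steps leave $h\geq a$.
Consider a step that occurs $\Delta$ time units after the previous one (or after time~$0$), and let $h'$ be the previous value of~$h$.
Then $\Delta$ is at least the duration of the trip, so $\Delta\geq a$.
We have
\begin{align}
h&=h'-\Delta\leq h'-a &&\text{if the step marks,}\label{eq:mark}\\
h&=\max\{h'-\Delta,0\}+Z\leq h'+1 &&\text{if the step fills,}\label{eq:fill}
\end{align}
where \eqref{eq:fill} uses $h'\geq a$.
Since $h$ never drops below its initial value and there are at most $T_0/a$ steps, we obtain
\begin{equation}\label{eq:K}
K\leq T_0/a^2.
\end{equation}

\emph{The optimum.}
We bound $h$ from above by distinguishing three kinds of filling steps.
If the trip is not short, then $\Delta\geq Z$, and \eqref{eq:fill} gives $h\leq\max\{h',Z\}$.
If it is short and the copy was unmarked, then $q<t+a$ held before the step, so $h<2Z$.
If it is short and the copy was marked, then $h\leq h'+1$.
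The last case removes a mark and therefore occurs at most $K$ times.
Thus, $h\leq2Z+K$ throughout, and the final value of~$q$ is at most $T_0+2Z+K$.

An offline server can serve a whole copy by one trip of duration $a+\lambda^*\leq Z$.
Let it make one such trip per copy, in the order in which the copies are last filled, starting each trip as early as possible but not before that filling.
If it never waits, it finishes by time $NZ=T_0$.
Otherwise, its last waiting period ends at the time~$t$ of a filling step, and it finishes by time $t+\ell Z$, where $\ell$ is the number of filling steps at time~$t$ or later.
By the update rule, $t+\ell Z$ is at most the final value of~$q$.
Hence,
\begin{equation}\label{eq:optlb}
\opt\leq T_0+2Z+K.
\end{equation}

\emph{The algorithm.}
At most one trip begins before time~$T_0$ and ends after it, and we disregard the copy of that trip.
In every other copy, the server spends more than $1+\gamma$ time units after the last filling.
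If the copy is unmarked at time~$T_0$, then there is no trip to it between its last filling and~$T_0$.
The server thus spends at least $a+1+\gamma=Z+\gamma$ time units in its branch after~$T_0$.
If the copy is marked, then there is exactly one such trip, and less than one time unit of it is spent inside the copy.
Another trip is needed, and the server spends at least $a+\gamma=Z+\gamma-1$ time units in the branch after~$T_0$.
At most $K$ copies are marked, so
\begin{equation}\label{eq:alglb}
\alg\geq T_0+(N-1)(Z+\gamma)-K.
\end{equation}

Combining \eqref{eq:K}, \eqref{eq:optlb} and~\eqref{eq:alglb} yields
\[
\frac{\alg}{\opt}\;\geq\;\frac{NZ+(N-1)(Z+\gamma)-NZ/a^2}{NZ+2Z+NZ/a^2}.
\]
For $N\to\infty$, the right-hand side tends to
\[
\frac{2+\gamma/Z-1/a^2}{1+1/a^2}
\;=\;2+\frac{6a/(a+1)-3}{a^2+1}
\;\geq\;2+\frac{33}{13}\cdot\frac{\gamma^2}{36.25}
\;>\;2+\frac{\gamma^2}{15},
\]
where we used $\gamma a=6$ and $a\geq12$.
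We fix $N$ so that the right-hand side exceeds $2+\gamma^2/15$.
This contradicts the competitiveness of $\alg$.
\qed
\end{proof}

It remains to combine our theorems with two known results on metric TSP.
Karlin, Klein and Oveis Gharan~\cite{KKO} gave a deterministic polynomial-time $(3/2-\delta)$-approximation for some $\delta>10^{-36}$.
With Theorem~\ref{thm:closed}, this proves the first part of Corollary~\ref{cor:main}.
Karpinski, Lampis and Schmied~\cite{KLS} showed that it is NP-hard to approximate metric TSP within any constant factor less than $123/122$.
We apply Theorem~\ref{thm:lower} with $\gamma=1/123$ and $\epsilon<1/122-1/123$.
Since $\gamma^2/15>4\cdot10^{-6}$, this proves the second part.

\end{document}
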